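\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ra}{\Rightarrow}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Realizable families of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of deciding whether a family of fields is the family
of residue fields of a zero-dimensional ring, for countable families of
fields of cardinality at most $\aleph_1$ and for families of fewer than
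$2^{\aleph_0}$ countable fields. We also settle the cases of global fields
and of normal algebraic fields, with any index set, and we exhibit a family
whose realizability is equivalent to the Continuum Hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

An indexed family of fields $\F=\{K_i\}_{i\in I}$ is called
{\it realizable} if there is a zero-dimensional commutative ring whose
residue fields, one for each prime ideal, are the fields $K_i$. The problem
of characterizing these families goes back to the work of R. S. Pierce
\cite{P}, who represented commutative von Neumann regular rings by sheaves
of fields. The way in which such a ring is assembled from its residue
fields was later analyzed by N. Popescu and C. Vraciu \cite{PV} and, in
terms of ultraproducts, by J. Kennison \cite{Ken}. These descriptions
involve compatible gluing data; the difficulty is to tell from the fields
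alone whether such data exist.

A systematic study of the realization problem was undertaken by R. Gilmer
and W. Heinzer in \cite{GH} (see also the surveys \cite{G1,G2}). They proved
that $\F$ is realizable if it has finitely many members such that each
$K_i$ contains a copy of one of them. They also proved the converse when
the $K_i$ are all finite, or all finite over a fixed field. However the
converse fails in general, already for the family of all prime fields, and
to our knowledge no criterion is available even for countable families of
subfields of $\overline\Q$.

In this paper we show that the missing condition is one of
well-foundedness. We say that a map $h$ from $I$ to the ordinals is a
{\it rank function} for $\F$ if, for each nonprincipal ultrafilter $\U$ on
$I$, there exists $j\in I$ such that
$$K_j \text{ embeds in } \textstyle\prod_{\U}K_i
\qquad\text{and}\qquad \{i\in I\,;\ h(i)<h(j)\}\in\U .$$
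No compatibility among these embeddings is required.

In Section 1 we attach to $\F$ a topology on $I$, which records the systems
of polynomial equations solvable in each field, and we construct rings from
its Boolean refinements (Proposition \ref{build}).

Section 2 contains our main result, Theorem \ref{main}: a countable family
of fields of cardinality at most $\aleph_1$ is realizable if and only if it
has a rank function. We then prove that a family of fewer than
$2^{\aleph_0}$ countable fields is realizable if and only if it has a
countable subfamily with a rank function such that each $K_i$ contains a
member of the subfamily (Corollary \ref{small}).

In Section 3 the index set is arbitrary. We show that a family of finite and
global fields is realizable exactly when each of its ultraproducts contains
one of its members (Theorem \ref{global}), and we give a topological
criterion for normal algebraic extensions of prime fields
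(Theorem \ref{normal}).

We do not obtain a criterion for completely arbitrary families, and
Section 4 shows where the previous results stop. The condition on
ultraproducts that suffices for global fields is not enough for countable
families of subfields of $\overline\Q$; in fact for these families there is
no Borel criterion (Proposition \ref{borel}). The bound $2^{\aleph_0}$ is
sharp, and there is a family of $\aleph_1$ subfields of $\overline\Q$ that
is realizable if and only if the Continuum Hypothesis holds
(Example \ref{CH}).

\smallskip
All rings are commutative with identity. The letter $\F$ always stands for
a nonempty family $\{K_i\}_{i\in I}$ of fields, in which repetitions are
allowed, and $\cc=2^{\aleph_0}$. A subset $J$ of $W\sub I$ is
{\it coinitial} in $W$ if each $K_i$ with $i\in W$ contains a copy of some
$K_j$ with $j\in J$. A {\it finitely generated ring} is a finitely
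generated $\Z$-algebra; such a ring is finitely presented.

A ring $R$ {\it realizes} $\F$ if there is a bijection $i\mapsto P_i$ from
$I$ onto $\Spec(R)$ such that the residue field of $R$ at $P_i$ is
isomorphic to $K_i$. In this case we identify $I$ with $\Spec(R)$. By a
{\it regular} ring we mean a von Neumann regular ring, that is, a reduced
zero-dimensional ring. Going modulo the nilradical, we see that a realizable
family is realized by a regular ring with the same spectrum. More generally,
each ring has a homomorphism to a regular ring that induces a bijection on
spectra and isomorphisms on residue fields \cite{O,W}. Thus the realizable
families are also the families of residue fields of arbitrary rings.

A {\it Boolean space} is a compact Hausdorff space with a basis of clopen
sets. If $R$ is regular, then $\Spec(R)$ is Boolean and each element of $R$
has a clopen zero set. For a clopen set $W$ we denote by $R(W)$ the
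corresponding direct factor of $R$. The field $R/P$ is the direct limit of
the rings $R(W)$ with $P\in W$.

A space is {\it scattered} if each nonempty subspace has an isolated point.
A Boolean space with fewer than $\cc$ points is scattered. In a scattered
space each point $x$ has a Cantor--Bendixson rank $\rho(x)$, which is
unchanged on passing to an open subspace, and
$\{x\}\cup\{y\,;\ \rho(y)<\rho(x)\}$ is a neighborhood of $x$. On a
nonempty scattered Boolean space $\rho$ has a maximum, called the
{\it height}, which is attained at finitely many points. Hence the space is
a finite disjoint union of clopen sets, each containing exactly one of these
points.

\section{The Diophantine topology}

For a finitely generated ring $A$, set
$$U(A)=\{i\in I\,;\ \text{there is a ring homomorphism } A\to K_i\}.$$
Thus $i\in U(A)$ means that the equations defining $A$ have a solution in
$K_i$. Since $U(\Z)=I$ and $U(A)\cap U(B)=U(A\otimes_\Z B)$, these sets are
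a basis for a topology $\tau$ on $I$, which we call the
{\it Diophantine topology} of $\F$. It is second countable, because there
are countably many finitely generated rings up to isomorphism, but it need
not satisfy any separation axiom. The Diophantine topology of a subfamily is
the subspace topology. A {\it Boolean refinement} of a topology is a Boolean
topology on the same set that contains it.

\begin{lemma}\label{tau} Let $j\in I$. Then:
\begin{itemize}
\item[(1)] The sets $U(A)$, where $A$ is a finitely generated subring of
$K_j$, are a basis of $\tau$-neighborhoods of $j$.
\item[(2)] If $\U$ is an ultrafilter on $I$ and $K_j$ embeds in
$\prod_\U K_i$, then $\U$ converges to $j$ for $\tau$.
\end{itemize}
\end{lemma}

\begin{proof} (1). If $j\in U(B)$ and $A$ is the image of a homomorphism
$B\to K_j$, then $j\in U(A)\sub U(B)$.

(2). If $A\sub K_j$ is finitely generated, its finitely many defining
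equations have a solution in $\prod_\U K_i$. Hence $U(A)\in\U$.
\end{proof}

\begin{lemma}\label{zar} Let $R$ be a regular ring realizing $\F$ and let
$A$ be a finitely generated ring. Then:
\begin{itemize}
\item[(1)] Each homomorphism $A\to K_j$ lifts to $R(W)$, for some clopen
neighborhood $W$ of $j$, and two liftings agree on a smaller neighborhood.
In particular the Zariski topology is a Boolean refinement of $\tau$.
\item[(2)] If $U(A)=I$, there is a homomorphism $A\to R$.
\item[(3)] If an ultrafilter $\U$ on $I$ converges to $j$ for the Zariski
topology, then $K_j$ embeds in $\prod_\U K_i$.
\end{itemize}
\end{lemma}

\begin{proof} (1). The first statement holds because $A$ is finitely
presented and $K_j=\varinjlim R(W)$. If $A$ maps to $R(W)$, then
$W\sub U(A)$; so $U(A)$ is Zariski open.

(2). By (1) and compactness, $I$ is a disjoint union of clopen sets
$W_1,\dots,W_n$ such that $A$ maps to each $R(W_s)$. Now
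$R=\prod_s R(W_s)$.

(3). The zero set of $r\in R$ is clopen, so it belongs to $\U$ if and only
if it contains $j$. Thus the kernel of $R\to\prod_\U K_i$ is $P_j$.
\end{proof}

To go in the other direction, we have to pass from homomorphisms defined on
finitely generated subrings to a homomorphism defined on a whole field. The
next lemma combines the countable saturation of reduced products, due to
B. J\'onsson and P. Olin \cite{JO}, with the transfinite argument used by
I. Parovi\v cenko for Boolean algebras \cite{Pa}.

\begin{lemma}\label{embed} Let $K$ be a field of cardinality at most
$\aleph_1$ and let $\{R_n\}_{n\in\N}$ be a sequence of rings. Assume that
each finitely generated subring of $K$ has a homomorphism to $R_n$, for all
large $n$. Then there is a homomorphism from $K$ to
$S=\prod R_n/\bigoplus R_n$.
\end{lemma}

\begin{proof} First we show that a countable system $f_1=f_2=\dots=0$ of
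polynomial equations over $S$ has a solution in $S$, provided that each
finite subsystem has one. Lift the coefficients to $\prod R_n$. For each
$n$, let $m(n)$ be the largest $m\le n$ such that the $n$-th components of
$f_1,\dots,f_m$ have a common zero in $R_n$, and choose such a zero, giving
arbitrary values to the remaining unknowns. Since $m(n)\to\infty$, these
choices define a solution in $S$.

Call a map $g\colon B\to S$, defined on a countable subset $B$ of $K$,
{\it admissible} if, for each finitely generated subring $A$ of $K$ and each
finite set $F\sub A\cap B$, some homomorphism $A\to S$ agrees with $g$ on
$F$. The empty map is admissible by hypothesis, and the union of a countable
chain of admissible maps is admissible.

We claim that an admissible map $g$ can be extended to any $c\in K\sm B$.
Consider the finite systems of polynomial equations over $\Z$, in unknowns
taken from $X_b$ ($b\in B$), $Y$ and $Z_1,Z_2,\dots$, that have a solution
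in $K$ with $X_b=b$ and $Y=c$. There are countably many of them. Rename the
unknowns $Z_n$ so that distinct systems have none of these in common, and
replace each $X_b$ by $g(b)$. Any finitely many of the resulting systems
have a common solution in $S$: apply admissibility to the subring of $K$
generated by $c$, the elements $b$ involved and chosen solutions of the
original systems. Hence all of them have a common solution, and we define
$g(c)$ to be the value of $Y$. To see that the extended map is admissible,
let $A$ and $F\sub A\cap(B\cup\{c\})$ be given. Enlarging them, we can
assume that $c\in F$. Take a finite presentation of $A$ on a set of
generators containing $F$. Its relations form one of our systems, so that
there is a homomorphism $A\to S$ agreeing with $g$ on $F$.

Now well-order $K$ in type at most $\omega_1$. By transfinite induction we
get a map $g\colon K\to S$ whose finite restrictions are admissible.
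Considering the sets $\{1,a,b,a+b,ab\}$, we conclude that $g$ is a ring
homomorphism.
\end{proof}

\begin{proposition}\label{build} Let $\F$ be a countable family of fields
of cardinality at most $\aleph_1$ and let $\sigma$ be a topology on $I$.
The following conditions are equivalent:
\begin{itemize}
\item[(1)] $\sigma$ is the Zariski topology of a regular ring realizing $\F$;
\item[(2)] $\sigma$ is a Boolean refinement of $\tau$.
\end{itemize}
\end{proposition}

\begin{proof} $(1)\ra(2)$ by Lemma \ref{zar}(1).

$(2)\ra(1)$. The space $(I,\sigma)$ is scattered and we argue by induction
on its height $\alpha$. Since finite clopen partitions correspond to finite
products of rings, we can assume that there is a unique point $j$ of rank
$\alpha$. If $\alpha=0$, take the ring $K_j$.

Let $\alpha>0$. Since $I$ is countable and $j$ is not isolated, $\{j\}$ is
the intersection of a strictly descending sequence of clopen sets
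$I=W_0\supset W_1\supset\cdots$. By compactness, these form a basis of
neighborhoods of $j$. The set $I_n=W_n\sm W_{n+1}$ has height less than
$\alpha$; hence $\{K_i\}_{i\in I_n}$ is realized by a regular ring $R_n$
whose Zariski topology is induced by $\sigma$. If $A$ is a finitely
generated subring of $K_j$, then $U(A)$ is a $\sigma$-neighborhood of $j$.
Thus, for large $n$, we have $I_n\sub U(A)$ and $A$ maps to $R_n$
(Lemma \ref{zar}(2)). By Lemma \ref{embed}, the nonzero ring
$\prod R_n/\bigoplus R_n$ contains a copy of $K_j$. Let $R$ be its inverse
image in $\prod R_n$.

The ideal $N=\bigoplus R_n$ of $R$ is maximal, with residue field $K_j$. Any
other prime of $R$ misses exactly one of the orthogonal idempotents
$e_n=1_{R_n}$, and so it is the inverse image of a prime of the direct
factor $Re_n=R_n$. Therefore the reduced ring $R$ is zero-dimensional and
realizes $\F$. Finally, both $\Spec(R)$ and $(I,\sigma)$ are the one-point
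compactification of the topological sum of the spaces $I_n$.
\end{proof}

\section{Rank functions}

By Proposition \ref{build}, we are led to ask when a countable space has a
Boolean refinement. We say that a map $h$ from a topological space $I$ to
the ordinals is a {\it weak rank function} if, for each infinite set
$E\sub I$, there exists $j\in I$ such that each neighborhood of $j$ contains
infinitely many $i\in E$ with $h(i)<h(j)$. For the Diophantine topology this
says that each finite system of equations over $\Z$ solvable in $K_j$ is
solvable in $K_i$, for infinitely many $i\in E$ with $h(i)<h(j)$.

\begin{lemma}\label{nec} For any family $\F$:
\begin{itemize}
\item[(1)] If $\F$ is realized by a regular ring with scattered spectrum,
then $\F$ has a rank function.
\item[(2)] A rank function for $\F$ is a weak rank function for $\tau$.
\end{itemize}
\end{lemma}

\begin{proof} (1). Let $\rho$ be the Cantor--Bendixson rank for the Zariski
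topology. If $j$ is the limit of a nonprincipal ultrafilter $\U$, then
$\{i\,;\ \rho(i)<\rho(j)\}\in\U$ and $K_j$ embeds in $\prod_\U K_i$ by
Lemma \ref{zar}(3).

(2). Given an infinite set $E$, take a nonprincipal ultrafilter containing
$E$ and apply Lemma \ref{tau}(2).
\end{proof}

A weak rank function provides limit points one infinite set at a time. The
following lemma organizes them into a single compact Hausdorff topology.

\begin{lemma}\label{forest} A countable, first countable space $I$ with a
weak rank function $h$ has a Boolean refinement.
\end{lemma}

\begin{proof} The finite case being trivial, let $I=\N$. For each $j$ fix a
basis of open neighborhoods $I=U_0(j)\supseteq U_1(j)\supseteq\cdots$.

By induction on $i$, we define an open neighborhood $O_i$ of $i$ and we
either declare $i$ to be a {\it root} or assign to it a {\it parent}
$p(i)<i$. Say that $j$ is a {\it candidate} for $i$ if
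$$j<i,\qquad h(j)>h(i),\qquad i\in O_j .$$
The {\it score} of a candidate $j$ is the largest $m\le i$ such that
$i\in U_m(j)$. If $i$ has no candidates, it is a root and $O_i=I$.
Otherwise let $p(i)$ be a candidate with the highest score, denote this
score by $c(i)$, and set
$$O_i=O_{p(i)}\cap U_{c(i)}(p(i)).$$

We claim that, for each $m$, the set $E_m$ consisting of the roots and of
the points $i$ with $c(i)<m$ is finite. If not, let $j$ be the point given
for $E_m$ by the definition of weak rank function. The neighborhood
$O_j\cap U_m(j)$ of $j$ contains some $i\in E_m$ with $i>\max(j,m)$ and
$h(i)<h(j)$. Then $j$ is a candidate for $i$ with score at least $m$, which
is impossible because $i\in E_m$.

Let $C_j$ be the set of all $i$ such that $p^n(i)=j$ for some $n\ge0$. Two of
these sets are either disjoint or comparable. If $i\in C_j\sm\{j\}$, then
$i>j$ and $h(i)<h(j)$. Moreover $C_j\sub O_j$, since $i\in O_i\sub O_{p(i)}$
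whenever $i$ is not a root. Let $\sigma$ be the topology generated by the
sets $C_j$ and their complements. It has a basis of clopen sets, and it is
Hausdorff because $i<j$ implies $i\notin C_j$.

To prove compactness, let $\U$ be an ultrafilter on $I$. There are finitely
many roots and the corresponding sets $C_j$ cover $I$. Hence we can choose
$j$ such that $C_j\in\U$ and $h(j)$ is minimal with this property. If
$j\in C_k$, then $C_j\sub C_k$ and $C_k\in\U$. If $j\notin C_k$, then either
$C_k\cap C_j=\emptyset$ or $k\in C_j\sm\{j\}$; in both cases $C_k\notin\U$.
Thus $\U$ converges to $j$ for $\sigma$.

Finally, fix $j$ and $m$, and remove from $C_j$ the sets $C_i$ such that
$p(i)=j$ and $c(i)<m$. By the claim there are finitely many of these, so
what remains is a $\sigma$-neighborhood of $j$. It consists of $j$ and of
the sets $C_i$ with $p(i)=j$ and $c(i)\ge m$, for which
$C_i\sub O_i\sub U_m(j)$. Hence $\sigma$ refines the given topology.
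\end{proof}

\begin{theorem}\label{main} Let $\F$ be a countable family of fields of
cardinality at most $\aleph_1$. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $\F$ is realizable;
\item[(2)] $\F$ has a rank function;
\item[(3)] The Diophantine topology of $\F$ has a weak rank function;
\item[(4)] The Diophantine topology of $\F$ has a Boolean refinement.
\end{itemize}
\end{theorem}

\begin{proof} $(1)\ra(2)\ra(3)$ by Lemma \ref{nec}, since a countable
Boolean space is scattered.

$(3)\ra(4)$ by Lemma \ref{forest}.

$(4)\ra(1)$ by Proposition \ref{build}.
\end{proof}

We turn to uncountable index sets. When $J$ is finite, the next lemma is the
sufficient condition of Gilmer and Heinzer \cite{GH} recalled in the
Introduction.

\begin{lemma}\label{attach} Let $J$ be coinitial in $I$. If a regular ring
$R$ realizes $\{K_j\}_{j\in J}$, then $\F$ is realized by a regular ring
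$R'$, whose spectrum is scattered if $\Spec(R)$ is scattered.
\end{lemma}

\begin{proof} For each $i\in I\sm J$ choose a homomorphism
$g_i\colon R\to K_i$. Let $R'$ be the ring of all
$(r,(c_i))\in R\times\prod_{i\notin J}K_i$ such that $c_i=g_i(r)$ for all
but finitely many $i$. The ideal $N=\bigoplus_{i\notin J}K_i$ satisfies
$R'/N\cong R$. The primes of $R'$ not containing $N$ are the kernels of the
projections onto the direct factors $K_i$, $i\notin J$, and they are
isolated points. The conclusion follows.
\end{proof}

\begin{theorem}\label{scat} Let $\F$ be a family of countable fields. The
following conditions are equivalent:
\begin{itemize}
\item[(1)] $\F$ is realized by a regular ring with scattered spectrum;
\item[(2)] There is a countable coinitial set $J\sub I$ such that
$\{K_j\}_{j\in J}$ has a rank function.
\end{itemize}
\end{theorem}

\begin{proof} $(2)\ra(1)$ by Theorem \ref{main} and Lemma \ref{attach}.

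$(1)\ra(2)$. Let $R$ be as in (1). By Theorem \ref{main}, it is enough to
show that each nonempty clopen set $W$ of $\Spec(R)$ has a countable
coinitial subset on which $\tau$ has a Boolean refinement. We use induction
on the height of $W$, and we can assume that $W$ has a unique point $j$ of
maximal rank.

Write $K_j$ as the union of finitely generated subrings
$A_1\sub A_2\sub\cdots$. By Lemma \ref{zar}(1) there are clopen
neighborhoods $W=W_0\supseteq W_1\supseteq\cdots$ of $j$ and liftings
$g_n\colon A_n\to R(W_n)$ of the inclusions, for $n\ge1$, such that $g_n$
and $g_{n+1}$ induce the same map $A_n\to R(W_{n+1})$. If $i\in\bigcap W_n$,
these maps define an embedding of $K_j$ in $K_i$.

Each set $W_n\sm W_{n+1}$ is empty or has smaller height than $W$. Hence it
has a countable coinitial subset $J_n$, possibly empty, endowed with a
Boolean refinement of $\tau$. The countable set $J=\{j\}\cup\bigcup J_n$ is
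coinitial in $W$. Topologize it by taking each $J_n$ as a clopen subspace
and the sets $\{j\}\cup\bigcup_{m\ge n}J_m$ as a basis of neighborhoods of
$j$. This topology is Boolean. It refines $\tau$ by Lemma \ref{tau}(1),
because $J_m\sub W_n\sub U(A_n)$ for $m\ge n\ge1$.
\end{proof}

Since Boolean spaces with fewer than $\cc$ points are scattered, we get:

\begin{corollary}\label{small} Let $\F$ be a family of countable fields with
$|I|<\cc$. Then $\F$ is realizable if and only if there is a countable
coinitial set $J\sub I$ such that $\{K_j\}_{j\in J}$ has a rank function.
\end{corollary}

\section{Global fields and normal algebraic fields}

In this section there is no restriction on the cardinality of $I$. By a
{\it global field} we mean a finite extension of $\Q$ (a number field) or of
$\Fp(t)$. For these fields, quasi-compactness alone produces a countable
coinitial subfamily with a weak rank function taking at most three values.

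\begin{theorem}\label{global} Assume that each member of $\F$ is a finite
field or a global field. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $\F$ is realizable;
\item[(2)] For each ultrafilter $\U$ on $I$, the field $\prod_\U K_i$
contains a copy of some member of $\F$;
\item[(3)] The Diophantine topology of $\F$ is quasi-compact.
\end{itemize}
\end{theorem}

\begin{proof} $(1)\ra(2)$ by Lemma \ref{zar}(3), and $(2)\ra(3)$ by
Lemma \ref{tau}(2).

$(3)\ra(1)$. If $K_i$ is a number field, let $\mathcal O_i$ be its ring of
integers. Otherwise let $k_i$ be the algebraic closure of the prime field in
$K_i$, which is finite. We use quasi-compactness three times.

First, the sets $U(\mathcal O_j)$ and $U(k_j)$ cover $I$. Passing to a
finite subcover, we find a finite set $N$ of indices of number fields such
that $\bigcup_{j\in N}U(\mathcal O_j)$ contains all the indices, except
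possibly some belonging to finitely many positive characteristics. In
particular each number field of $\F$ contains a copy of some $K_j$ with
$j\in N$.

Second, for a prime $p$, the set $U(\Fp)$ is closed, its complement being
$U(\Z[1/p])$. So it is covered by the sets $U(k_j)$, with $j$ in a finite
subset $M_p$ of $U(\Fp)$.

Third, for $q\ge2$, let $I_q$ be the set of indices of positive
characteristic with $|k_i|\le q$. This set is closed, because a point
$j\notin I_q$ has the neighborhood $U(\Z[1/q!])$ or $U(k_j)$ disjoint from
it. For each $j\in I_q$ there is a finitely generated ring $A\sub K_j$ such
that $K_j$ embeds in $K_i$ for all $i\in U(A)\cap I_q$. In fact, if $K_j$ is
finite, take $A=K_j$. Otherwise take $A$ with quotient field $K_j$,
containing a transcendental element $t$ and the inverses of $t^r-t$ for
$2\le r\le q$. Then $A$ is one-dimensional and maps to no field with at most
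$q$ elements. A noninjective homomorphism $A\to K_i$ has its image in $k_i$;
hence for $i\in I_q$ each homomorphism $A\to K_i$ is injective. It follows
that $I_q$ has a finite coinitial subset $F_q$. Set
$G_q=\{j\in F_q\,;\ |k_j|=q\}$. By induction on $q$, the set
$G_2\cup\dots\cup G_q$ is coinitial in $I_q$.

Thus the countable set $J=N\cup\bigcup_p M_p\cup\bigcup_q G_q$ is coinitial
in $I$. Define $h=2$ on $N$, $h=1$ on $\bigcup M_p$ and $h=0$ on the rest of
$J$. By Theorem \ref{main} and Lemma \ref{attach}, it suffices to show that
$h$ is a weak rank function on $J$. Let $E\sub J$ be infinite.

Suppose that infinitely many characteristics occur in $E$. Shrinking $E$, we
can assume that its elements have pairwise distinct positive
characteristics and that $E\sub U(\mathcal O_j)$ for some $j\in N$. Each
finitely generated subring of $K_j$ lies in some $\mathcal O_j[1/n]$. Hence
each neighborhood of $j$ contains all but finitely many points of $E$, and
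$h<h(j)$ on $E$.

Otherwise we can assume that $E\sub U(k_j)\sm M_p$, for some prime $p$ and
some $j\in M_p$. Then $h<h(j)$ on $E$ and, since each $G_q$ is finite, $|k_i|$
tends to infinity on $E$. If $K_j$ is finite, each neighborhood of $j$
contains $E$. If not, each finitely generated subring of $K_j$ lies in the
coordinate ring $A\sub K_j$ of a geometrically integral affine curve over
$k_j$. By Weil's estimate \cite{We}, this curve has points in all
sufficiently large finite extensions of $k_j$. Hence $U(A)$ contains all but
finitely many points of $E$.
\end{proof}

For example, the fields $\Q(\sqrt2)$, $\Q(\sqrt3)$, $\Q(\sqrt6)$, together
with all the fields $\Fp$, form a realizable family, since one of $2$, $3$,
$6$ is a square modulo each prime. If one of the three number fields is
omitted, the family is no longer realizable, because the other two integers
are both nonsquares modulo infinitely many primes.

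For normal algebraic fields, Proposition \ref{build} holds for all Boolean
spaces, scattered or not.

\begin{theorem}\label{normal} Assume that each member of $\F$ is a normal
algebraic extension of its prime field. The following conditions are
equivalent:
\begin{itemize}
\item[(1)] $\F$ is realizable;
\item[(2)] The Diophantine topology of $\F$ has a Boolean refinement.
\end{itemize}
\end{theorem}

\begin{proof} $(1)\ra(2)$ by Lemma \ref{zar}(1).

$(2)\ra(1)$. For each prime $p$ fix a valuation ring $V_p$ of $\overline\Q$
whose residue field $\Omega_p$ is an algebraic closure of $\Fp$, and set
$V_0=\Omega_0=\overline\Q$. If $K_i$ has characteristic $p\ge0$, regard it
as a subfield of $\Omega_p$ and let $\pi_i\colon V_p\to\Omega_p$ be the
residue map. For $a\in\overline\Q$, let $D(a)$ be the set of all $i$ such
that $\pi_i(a)$ is defined and belongs to $K_i$, and let
$Z(a)=\{i\in D(a)\,;\ \pi_i(a)=0\}$.

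These sets are $\tau$-open. Indeed $Z(0)=I$ and, for $a\ne0$, $Z(a)$ is a
union of sets $U(\Fp)$. Now let $j\in D(a)$. If $K_j$ has characteristic
$p>0$, then $U(\Fp[\pi_j(a)])\sub D(a)$, because a finite field has at most
one copy in $\Omega_p$. If $K_j$ has characteristic zero, choose $n\ge1$ such
that $na$ is an algebraic integer, and let $A$ be generated by $1/n$ and the
conjugates of $a$. By normality $A\sub K_j$. For $i\in U(A)$, the integer
$n$ is invertible in $K_i$, so that $\pi_i(a)$ is defined. It is a root of
the image of the minimal polynomial of $a$, which splits over $K_i$. Hence
$U(A)\sub D(a)$.

Let $\sigma$ be a Boolean refinement of $\tau$ and let $R\sub\prod K_i$ be
the ring of all functions that, locally for $\sigma$, have the form
$i\mapsto\pi_i(a)$ with $a\in\overline\Q$. It contains the characteristic
function $e_W$ of each clopen set $W$. Since the sets $D(a)$ are open, each
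projection $R\to K_j$ is surjective; the kernels $P_j$ are distinct maximal
ideals. Since the sets $Z(a)$ are open, so is the zero set of each element
of $R$. Let $P$ be a prime of $R$. By compactness, there is $j$ such that
$e_W\notin P$ for each clopen neighborhood $W$ of $j$. If $r\in P_j$, then
$re_W=0$ for some such $W$, whence $r\in P$. Thus $P=P_j$, and $R$ is a
zero-dimensional ring realizing $\F$.
\end{proof}

\section{Families of multiquadratic fields}

Let $p_0,p_1,\dots$ be the prime numbers. For $a\sub\N$, we consider the
{\it multiquadratic field} $\Q_a=\Q(\sqrt{p_n}\,;\ n\in a)$. The next lemma
turns topological examples into families of such fields.

\begin{lemma}\label{multi} Let $I$ be a space with a countable basis
$\{B_n\}_{n\in\N}$, and set $K_i=\Q_{a_i}$, where
$a_i=\{n\,;\ i\in B_n\}$. Then the Diophantine topology of $\{K_i\}_{i\in I}$
is the given topology. If an ultrafilter $\U$ converges to $j$, then $K_j$
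embeds in $\prod_\U K_i$.
\end{lemma}

\begin{proof} By Kummer theory, $\sqrt{p_n}\in\Q_a$ if and only if $n\in a$.
Hence $B_n=U(\Z[\sqrt{p_n}])$. Conversely, a finitely generated subring $A$
of $K_j$ lies in $\Q_a$ for some finite $a\sub a_j$, and then
$j\in\bigcap_{n\in a}B_n\sub U(A)$. If $\U$ converges to $j$, the field
$\prod_\U K_i$ has characteristic zero and contains a square root of $p_n$
for each $n\in a_j$.
\end{proof}

A {\it tree} is a nonempty set $S$ of finite sequences of natural numbers,
closed under initial segments; it is {\it well-founded} if it has no infinite
branch. We write $|s|$ for the length of $s$ and $s^\frown n$ for its
immediate successors. Given a tree $S$ and a set $\Lambda$ disjoint from it,
we consider the following subsets of $I(S,\Lambda)=S\cup\Lambda$, for
$m\in\N$ and $s\in S$:
\begin{align*}
L_m&=\Lambda\cup\{t\in S\,;\ |t|\ge m\},\\
N_m(s)&=L_m\cup\{s\}\cup
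\{t\in S\,;\ t\text{ extends }s^\frown n\text{ for some }n\ge m\}.
\end{align*}
These sets decrease with $m$. Each of those with index $m$ contains $L_m$,
and it contains $N_m(t)$ whenever it contains $t\in S$. Hence they form a
countable basis of a topology, in which the $N_m(s)$ are a basis of
neighborhoods of $s$ and the $L_m$ are a basis of neighborhoods of each
point of $\Lambda$. We denote by $\F(S,\Lambda)$ the family given by
Lemma \ref{multi}.

\begin{lemma}\label{tree} With the notation above:
\begin{itemize}
\item[(1)] $I(S,\Lambda)$ is quasi-compact.
\item[(2)] If $h$ is a weak rank function on $I(S,\Lambda)$ and $E\sub S$ is
an infinite set of immediate successors of $s$, then $h(t)<h(s)$ for some
$t\in E$.
\item[(3)] If $\Lambda$ is the set of infinite branches of $S$, then
$\F(S,\Lambda)$ is realizable.
\end{itemize}
\end{lemma}

\begin{proof} (1). An ultrafilter containing all the sets $L_m$ converges to
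every point. For any other ultrafilter there is a longest $s$ whose set of
extensions in $S$ belongs to it, and the ultrafilter converges to $s$.

(2). For large $m$, the set $L_m$ is disjoint from $E$ and, for a given
$t\neq s$, the set $N_m(t)$ contains no point of $E$ other than $t$. So $s$
is the only point all of whose neighborhoods contain infinitely many points
of $E$.

(3). Let $C_s\sub S\cup\Lambda$ be the set of finite or infinite extensions
of $s\in S$. The sets $C_s$ and their complements generate a Hausdorff
topology. For an ultrafilter $\U$, the sequences $s$ with $C_s\in\U$ form a
chain, and $\U$ converges to their union; thus this topology is Boolean. It
refines that of $I(S,\Lambda)$, because $C_s\sub L_m$ when $|s|=m$, and
because removing from $C_s$ the sets $C_{s^\frown n}$ with $n<m$ leaves a
subset of $N_m(s)$. Now apply Theorem \ref{normal}.
\end{proof}

\begin{example}\label{compact} Let $S$ be the tree of all finite sequences.
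By Lemmas \ref{multi} and \ref{tree}(1), each ultraproduct of the countable
family $\F(S,\emptyset)$ contains one of its members. By
Lemma \ref{tree}(2), a weak rank function would give an infinite descending
sequence of ordinals. Hence this family is not realizable, and
Theorem \ref{global} does not extend to infinite extensions of $\Q$.
\end{example}

More precisely, well-foundedness cannot be eliminated from
Theorem \ref{main}. We give the set $(2^\N)^\N$ of sequences of subsets of
$\N$ its product topology.

\begin{proposition}\label{borel} The set of all $(a_i)\in(2^\N)^\N$ such
that $\{\Q_{a_i}\}_{i\in\N}$ is realizable is not analytic. In particular it
is not a Borel set.
\end{proposition}

\begin{proof} Fix a map $\theta\colon\N\to\N$ all of whose fibers are
infinite. For a tree $T\ne\{\emptyset\}$, consider the infinite tree
$T^*=\{s\,;\ \theta\circ s\in T\}$. If $T$ is well-founded, so is $T^*$, and
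$\F(T^*,\emptyset)$ is realizable by Lemma \ref{tree}(3). Suppose instead
that $T$ has an infinite branch $b$. Each $s$ such that $\theta\circ s$ is an
initial segment of $b$ has infinitely many immediate successors with the
same property. By Lemma \ref{tree}(2) there is no weak rank function, so
$\F(T^*,\emptyset)$ is not realizable.

List $T^*$ according to a fixed enumeration of all finite sequences, and
number the basic sets $L_m$, $N_m(s)$ independently of $T$, with
$N_m(s)=\emptyset$ for $s\notin T^*$. Then $T\mapsto\F(T^*,\emptyset)$
becomes a Borel map into $(2^\N)^\N$. We conclude because the set of
well-founded trees is complete coanalytic, hence not analytic
\cite[Section 32.B]{Kec}.
\end{proof}

The last two examples concern the bounds on cardinalities in Section 2.

\begin{example}\label{CH} Let $S$ be the tree of all finite sequences and let
$\Lambda$ have cardinality $\lambda$. The family $\F(S,\Lambda)$ is obtained
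from the one in Example \ref{compact} by adding $\lambda$ copies of the
field $\Q_\N$. We claim that it is realizable if and only if $\lambda\ge\cc$.

If $\lambda=\cc$, we can identify $\Lambda$ with the set of infinite branches
of $S$ and apply Lemma \ref{tree}(3). The case $\lambda>\cc$ then follows
from Lemma \ref{attach}. If $\lambda<\cc$, a regular ring realizing the
family would have scattered spectrum. By Lemma \ref{nec} there would be a
weak rank function, and this is excluded by Lemma \ref{tree}(2).

For the same reason, when $\lambda=\cc$ no regular ring realizing the family
has scattered spectrum. Thus, by Theorem \ref{scat}, Corollary \ref{small}
fails for $|I|=\cc$. When $\lambda=\aleph_1$, we get a family of subfields of
$\overline\Q$, with countably many isomorphism types, which is realizable if
and only if $\aleph_1=\cc$.
\end{example}

\begin{example} Let $\F$ consist of the fields $\Fp$, one for each prime,
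and of a purely transcendental extension $K$ of $\Q$. A finitely generated
subring of $K$ lies in a ring $\Z[X_1,\dots,X_d,1/f]$ with $f\neq0$, and so
it maps to $\Fp$ for all large $p$. Hence $\tau$ is refined by the one-point
compactification of the discrete set of primes, with the index of $K$ as the
point at infinity.

On the other hand, if $\F$ is realizable, then by Lemma \ref{zar}(3) a
nonprincipal ultraproduct of the fields $\Fp$ contains a member of $\F$,
necessarily $K$; thus $|K|\le\cc$. Under the Continuum Hypothesis,
therefore, the implication $(4)\ra(1)$ of Theorem \ref{main} fails for
fields of cardinality $\aleph_2$.
\end{example}

\end{document}
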